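# A short solution of Haagerup's problem on subadditive weights by quadratic variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi and Jo showed that a subadditive weight on $B(\ell^2)$ can preserve directed suprema without being σ-weakly lower semicontinuous. We give a simpler proof, using a different, explicit weight. The verification uses no compactness, and its only estimate is the triangle inequality. As a complement, we show that such a weight exists on a von Neumann algebra exactly when the algebra is not finite.

## 1. Introduction

A *subadditive weight* on a von Neumann algebra $M$ is a map $\varphi:M^+\to[0,\infty]$ such that, for $x,y\in M^+$ and $\lambda\ge0$,

$$\varphi(x+y)\le\varphi(x)+\varphi(y),\qquad \varphi(\lambda x)=\lambda\varphi(x),\qquad x\le y\ \Rightarrow\ \varphi(x)\le\varphi(y),$$

with the convention $0\cdot\infty=0$. It *preserves directed suprema* if $\varphi(x)=\sup_i\varphi(x_i)$ for every bounded increasing net $x_i\uparrow x$ in $M^+$. Haagerup [5, Problem 1.10] asked whether this property implies σ-weak lower semicontinuity.

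**Previous results.** Haagerup [5] proved the implication for additive weights. Bikchentaev proved it for subadditive weights on abelian algebras [1], on finite-dimensional algebras [2], and, under an extra condition on the weight, on atomic algebras [2]. In August 2026, Choi and Jo [4] showed that it fails in general. See [3] for the status of Haagerup's other problems on weights.

**Theorem 1 (Choi–Jo).** *Let $H$ be a separable infinite-dimensional Hilbert space. There is a subadditive weight on $B(H)$ that preserves directed suprema but is not σ-weakly lower semicontinuous.*

The proof in [4] is the only earlier one I know of. Its weight is $\inf\{\|a\|_1: a\in(\ell^1)^+,\ x\le\sum_n a_nq_n\}$, for certain rank-one operators $q_n$. Preservation of suprema is proved there in four stages:

1. choose a nearly optimal majorant for each member of the net;
2. extract a weak\* convergent subnet of the coefficient sequences, by the Banach–Alaoglu theorem;
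3. pass to a σ-weak limit after compressing to a hyperplane;
4. extend the resulting operator inequality from the hyperplane to $H$.

**What is new.** Section 2 gives a complete proof of Theorem 1 with a new weight, defined by a supremum instead of an infimum. The first three stages are replaced by the observation that a sequence of finite quadratic variation is Cauchy. The fourth is replaced by the one-line scalar estimate $(*)$.

Section 3, which is not needed for Theorem 1, settles Haagerup's question for every von Neumann algebra. To my knowledge this result is also new.

**Theorem 2.** *A von Neumann algebra $M$ is finite if and only if every subadditive weight on $M$ that preserves directed suprema is σ-weakly lower semicontinuous.*

**Sources of the ideas.** The weight is modelled on James's space of null sequences of finite quadratic variation [6]. The sequences $(1,\dots,1,0,0,\dots)$ are bounded in that space, but their pointwise limit does not belong to it. From [4] we keep the idea of a sequence of test vectors along which every operator of finite weight has quadratic form tending to zero.

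## 2. Proof of Theorem 1

Let $(e_n)_{n\ge1}$ be an orthonormal basis of $H$, and put $v_n=ne_n$. Each $x\in B(H)^+$ gives a seminorm $\|\xi\|_x=\langle x\xi,\xi\rangle^{1/2}$ on $H$. Define

$$
V(x)=\sup_{k\ge1,\ n_0<\dots<n_k}\ \sum_{j=1}^k\|v_{n_j}-v_{n_{j-1}}\|_x^2,
\qquad
\varphi(x)=\begin{cases}V(x)&\text{if }\|v_n\|_x\to0,\\ \infty&\text{otherwise.}\end{cases}
$$

Since $\|\xi\|_x^2$ is additive, positively homogeneous and increasing in $x$, the map $\varphi$ is a subadditive weight.

**$\varphi$ preserves directed suprema.** Let $x_i\uparrow x$, so that $\|\xi\|_{x_i}\uparrow\|\xi\|_x$ for every $\xi$. By monotonicity we may assume that $r=\sup_i\varphi(x_i)$ is finite. Interchanging suprema gives $V(x)=\sup_iV(x_i)=r$.

It follows that $(v_n)$ is Cauchy for $\|\cdot\|_x$. Otherwise some subsequence would have infinitely many steps longer than a fixed $\varepsilon>0$, forcing $V(x)=\infty$. Since $\lim_n\|v_n\|_{x_i}=0$ for each $i$, the triangle inequality gives

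$$
\|v_m\|_x=\sup_i\|v_m\|_{x_i}=\sup_i\lim_n\|v_m-v_n\|_{x_i}\le\sup_{n>m}\|v_m-v_n\|_x\xrightarrow[m\to\infty]{}0. \tag{$*$}
$$

Hence $\varphi(x)=V(x)=r$.

**$\varphi$ is not lower semicontinuous.** Put $u_m=\sum_{k\le m}e_k/k$ and $u=\sum_{k\ge1}e_k/k$. The positive operators $y_m=\langle\,\cdot\,,u_m\rangle u_m$ converge to $y=\langle\,\cdot\,,u\rangle u$ in norm, hence σ-weakly. We have $\|\xi\|_{y_m}=|\langle\xi,u_m\rangle|$, and

$$(\langle v_n,u_m\rangle)_{n\ge1}=(1,\dots,1,0,0,\dots)$$

is a null sequence with a single jump, of size $1$. So $\varphi(y_m)=1$ for all $m$. But $\|v_n\|_y=|\langle v_n,u\rangle|=1$ for all $n$, so $\varphi(y)=\infty$. ∎

## 3. Complement: proof of Theorem 2

### Algebras that are not finite

Suppose $M\subset B(K)$ is not finite. Then it contains an isometry $s$ with $p=1-ss^*\ne0$. The elements $w_n=s^{n-1}p$, $n\ge1$, satisfy $w_j^*w_k=\delta_{jk}p$. Choose a unit vector $\zeta\in pK$, and define $\varphi$ on $M^+$ as in Section 2, now with $v_n=nw_n\zeta$. The proof that $\varphi$ is a subadditive weight preserving directed suprema used nothing about the vectors $v_n$, so it applies unchanged.

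Put $t_m=\sum_{k\le m}w_k/k$. For $l<m$ we have $\|t_m-t_l\|^2=\sum_{l<k\le m}k^{-2}$, so $t_m$ converges in norm to some $t\in M$. Now $t_m^*v_n$ equals $\zeta$ for $n\le m$ and $0$ for $n>m$, while $t^*v_n=\zeta$ for all $n$. Hence $\varphi(t_mt_m^*)=1$ and $\varphi(tt^*)=\infty$, although $t_mt_m^*\to tt^*$ in norm.

### Finite algebras

We use an Egorov-type argument and three standard facts.

* **(a)** A finite von Neumann algebra $M$ has central projections $z_\alpha\uparrow1$ such that each $Mz_\alpha$ has a faithful normal finite trace [8, Chapter V].
* **(b)** A convex subset of a von Neumann algebra has the same σ-weak and σ-strong closures [8, Chapter II].
* **(c)** If $\tau$ is a faithful normal finite trace on $M$, the closed densely defined operators affiliated with $M$ form a \*-algebra under the closures of sums and products. For each element $c$, the map $h\mapsto c^*hc$ preserves order and convergence in measure [7; 9, Chapter IX, §2]. Here $h_n\to h$ *in measure* means that $\tau(1_{(\varepsilon,\infty)}(|h_n-h|))\to0$ for every $\varepsilon>0$.

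Let $M$ be finite, and let $\varphi$ be a subadditive weight on $M$ that preserves directed suprema. With $z_\alpha$ as in (a), we have $\varphi(x)=\sup_\alpha\varphi(xz_\alpha)$. A supremum of lower semicontinuous functions is lower semicontinuous, so we may assume that $M$ has a faithful normal finite trace $\tau$. Write $\|c\|_2=\tau(c^*c)^{1/2}$.

By homogeneity, it suffices to show that the convex set $C=\{x\in M^+:\varphi(x)\le1\}$ is σ-weakly closed. Let $x\in M^+$ lie in its closure. By (b) there are $x_n\in C$ with $\|x_n-x\|_2\to0$. By Chebyshev's inequality, $x_n\to x$ in measure. Put

$$a=\sum_{n\ge1}\frac{2^{-n}}{1+\|x_n\|}\,x_n.$$

The partial sums lie in $C$ and increase to $a$, so $\varphi(a)\le1$. Let $e$ be the support projection of $a$. Then $x_n(1-e)=0$ for all $n$, and taking the limit in $\|\cdot\|_2$ gives $x(1-e)=0$. Replacing $M$ by $eMe$, we may assume that $a$ is injective.

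Fix $0<\varepsilon<1$, and set $b=x+\varepsilon a$ and $b_n=x_n+\varepsilon a$. Then $\varphi(b_n)\le1+\varepsilon$. Since $b$ is injective, $b^{-1/2}$ is a self-adjoint operator affiliated with $M$. By (c), the operators $h_n=b^{-1/2}b_nb^{-1/2}$ are positive and tend to $1$ in measure. After passing to a subsequence, the spectral projections $p_n=1_{[1-\varepsilon,\infty)}(h_n)$ therefore satisfy $\tau(1-p_n)\le2^{-n}$.

The projections $f_n=\bigwedge_{k\ge n}p_k$ increase to $1$, because $\tau(1-f_n)\le\sum_{k\ge n}\tau(1-p_k)\to0$. From $(1-\varepsilon)f_n\le(1-\varepsilon)p_n\le h_n$ and (c) we get

$$(1-\varepsilon)\,b^{1/2}f_nb^{1/2}\le b_n.$$

Since $x\le b$ and $b^{1/2}f_nb^{1/2}\uparrow b$,

$$\varphi(x)\le\varphi(b)=\sup_n\varphi(b^{1/2}f_nb^{1/2})\le\frac{1+\varepsilon}{1-\varepsilon}.$$

Letting $\varepsilon\to0$ gives $x\in C$. ∎

## References

1. A. M. Bikchentaev, *The Haagerup problem on subadditive weights on W\*-algebras*, Russian Math. (Iz. VUZ) **55** (2011), no. 10, 82–85.
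2. A. M. Bikchentaev, *The Haagerup problem on subadditive weights on W\*-algebras. II*, Izv. Vyssh. Uchebn. Zaved. Mat. (2013), no. 12, 72–76.
3. D. P. Blecher and I. Choi, *A solution to Haagerup's problem: Normality of weights is commutatively determined*, arXiv:2610.35774 (2026).
4. I. Choi and S. Jo, *A counterexample to Haagerup's problem on subadditive weights*, arXiv:2608.23896 (2026).
5. U. Haagerup, *Normal weights on W\*-algebras*, J. Funct. Anal. **19** (1975), 302–317.
6. R. C. James, *A non-reflexive Banach space isometric with its second conjugate space*, Proc. Nat. Acad. Sci. U.S.A. **37** (1951), 174–177.
7. E. Nelson, *Notes on non-commutative integration*, J. Funct. Anal. **15** (1974), 103–116.
8. M. Takesaki, *Theory of Operator Algebras I*, Springer, 1979.
9. M. Takesaki, *Theory of Operator Algebras II*, Springer, 2003.
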